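\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
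\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Normally Ordered Products and the Categorical Boson-Fermion Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gonz\'alez's categorical Boson-Fermion correspondence, which was conjectured by Cautis and Sussan. The normally ordered products of two categorical Bernstein operators carry an action of $\mathfrak{gl}_2$, and the ordinary product is isomorphic to the cone of the lowering operator. This gives the Clifford relations between two creation functors, or two annihilation functors, as equivalences of unbounded complexes in Khovanov's Heisenberg category. These relations force the action on Specht modules, from which the mixed relations follow on every integrable object of every module category. We also find that the two distinguished triangles of the correspondence can be chosen split.
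\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Boson-Fermion correspondence \cite{Fre,Kac} builds an action of a Clifford algebra out of an action of a Heisenberg algebra. It is a basic test case for Igor Frenkel's program of categorifying vertex operators. Khovanov \cite{Kh} supplied the bosonic side, a diagrammatic monoidal category $\cH$ with generators $\sP$ and $\sQ$. Cautis and Licata \cite{CL} showed, in a related category, that vertex operators lift to infinite complexes. Cautis and Sussan \cite{CS} then wrote down the complexes in $\cH$ that should lift the free fermions and conjectured their relations. Gonz\'alez \cite{Gon} proved these relations, the mixed ones under a finiteness condition. The purpose of this article is to give a much simpler proof of her theorem.

\subsection{The correspondence and normal ordering}
Up to a shift of charge, the fermions act on symmetric functions by the \emph{Bernstein operators}
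\[
B_a=\sum_{n\geq 0}(-1)^n h_{a+n}e_n^\perp
\]
and their adjoints. The classical proof that they anticommute has two steps. Moving every $e^\perp$ to the right of every $h$ gives
\begin{equation}\label{eq:classical}
B_{a-1}B_b=N_{a-1,b}-N_{a,b-1},\qquad\text{where}\quad
N_{a,b}=\sum_{n,l\geq 0}(-1)^{n+l}h_{a+n}h_{b+l}e_n^\perp e_l^\perp .
\end{equation}
The symmetry $N_{a,b}=N_{b,a}$ then gives $B_{a-1}B_b=-B_{b-1}B_a$. We will lift exactly these two steps.

\subsection{The categorified correspondence}
The operators $B_a$ and their adjoints lift to complexes
\begin{align*}
\sB_a&=\cdots\to\sP^{(a+n)}\sQ^{(1^n)}\to\sP^{(a+n-1)}\sQ^{(1^{n-1})}\to\cdots,\\
\sB_a^*&=\cdots\to\sP^{(1^n)}\sQ^{(a+n)}\to\sP^{(1^{n+1})}\sQ^{(a+n+1)}\to\cdots
\end{align*}
in the homotopy category $\cK(\cH)$. The \emph{Fermionic functors} $\Psi_i$ and $\Psi_i^*$ are $\Z\times\Z$ matrices of such complexes (Definition \ref{def:Psi}). Call an object $v$ of an $\cH$-module category \emph{integrable} if $\sQ^nv=0$ for some $n$. We prove the following.

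\begin{theorem}[categorical Boson-Fermion correspondence]\label{thm:main}
For all $i,j\in\Z$, in $\Mat_{\Z\times\Z}(\cK(\cH))$ we have
\begin{enumerate}
\item $\Psi_i^2\simeq0$, and $\Psi_i\Psi_j\simeq\begin{cases}\Psi_j\Psi_i[-1]&\text{if }i>j,\\ \Psi_j\Psi_i[1]&\text{if }i<j;\end{cases}$
\item $(\Psi_i^*)^2\simeq0$, and $\Psi^*_i\Psi^*_j\simeq\begin{cases}\Psi^*_j\Psi^*_i[-1]&\text{if }i>j,\\ \Psi^*_j\Psi^*_i[1]&\text{if }i<j.\end{cases}$
\end{enumerate}
After the matrix entries are applied to any integrable object, we also have
\begin{enumerate}\setcounter{enumi}{2}
\item $\Psi_i\Psi^*_j\simeq\begin{cases}\Psi^*_j\Psi_i[1]&\text{if }i>j,\\ \Psi^*_j\Psi_i[-1]&\text{if }i<j;\end{cases}$
\item $\Psi_i\Psi_i^*\oplus\Psi_i^*\Psi_i\simeq\mathbf{Id}$. Hence there are distinguished triangles $\Psi_i\Psi_i^*\to\mathbf{Id}\to\Psi_i^*\Psi_i$ and $\Psi_i^*\Psi_i\to\mathbf{Id}\to\Psi_i\Psi_i^*$.
\end{enumerate}
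In particular, \textup{(3)} and \textup{(4)} hold in $\Mat_{\Z\times\Z}(\cK(\cH_n))$ for every $n$.
\end{theorem}

Here $\cH_n$ is the finite quotient over which (3) and (4) are proved in \cite{Gon}. It is described there both as a category of bimodules and as a quotient of $\cH$ by an ideal, and our statement covers both descriptions (Section \ref{subsec:Psi}). Thus Theorem \ref{thm:main} contains all of \cite[Theorem 1.2]{Gon}. As in that paper, (1) and (2) need no finiteness assumption.

The proof in \cite{Gon}, which is the only earlier one we know, decomposes each product by explicit Littlewood-Richardson isomorphisms. It then follows the differentials through infinitely many Gaussian eliminations, with separate computations for the mixed products. Our proof uses neither tool. We lift the operators $N_{a,b}$ to complexes $\sN_{a,b}$, which are the weight spaces for an action of $\mathfrak{gl}_2$ by chain maps. If $f$ is the lowering operator, then \eqref{eq:classical} and the symmetry of $N_{a,b}$ become \emph{isomorphisms of complexes}
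\[
\sB_{a-1}\sB_b\cong\Cone\bigl(f\colon\sN_{a,b-1}\to\sN_{a-1,b}\bigr),
\qquad
f^{a-b}\colon\sN_{a,b}\xrightarrow{\ \cong\ }\sN_{b,a}\quad(a\geq b).
\]
Relation (1) follows at once, and (2) is its rotation by $180^\circ$.

No further differential has to be computed. Relation (1) and the Euler characteristic force $\Psi_i$ to send a Specht module to zero or to a shifted Specht module (Theorem \ref{thm:Specht}). This gives (3) and (4) on Fock space. They pass to all integrable objects by an analogue of the Stone-von Neumann theorem. Apart from textbook material, we quote only Bernstein's formula for Schur functions (Theorem \ref{thm:classical}) and two basic facts about $\cH$ (Theorem \ref{thm:Kh}). No result of \cite{Gon} is used.

Several ingredients have precedents. Akin \cite{Ak} and Zelevinsky \cite{Zel2} lifted the Jacobi-Trudi formula to a complex by treating products of symmetric powers as weight spaces of an auxiliary general linear Lie algebra; see also \cite{SW}. We borrow this idea. On the vacuum, our cone is their complex for two rows. The way the shift $[1]$ arises is the $\mathfrak{sl}_2$ case of Kostant's theorem \cite{Ko}.

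Lemma \ref{lem:order} is due to Khovanov, and Lemma \ref{lem:vacuum} amounts to the level one case of Brundan's theorem on cyclotomic quotients \cite{Br}. We include short proofs of both. Reducing to a minimal categorification, as we do in Section \ref{subsec:mixed}, is a strategy of Chuang and Rouquier \cite{CR}. Other categorical forms of the correspondence, set in different categories, are due to Frenkel, Penkov and Serganova \cite{FPS} and to Tian \cite{Ti}.

The article is arranged as follows. Section \ref{sec:classical} recalls the decategorified action and Section \ref{sec:hom} fixes homological conventions. Section \ref{sec:calculus} contains the diagrammatic computations. In Section \ref{sec:BF} we state the relations for the categorical Bernstein operators and deduce Theorem \ref{thm:main}. These relations are proved in Section \ref{sec:proofs}.

\section{Fermionic Operators and Schur Functions}\label{sec:classical}

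A \emph{Maya set} is a subset $M\subset\Z$ that is bounded above and contains all sufficiently negative integers. It can be written uniquely as
\[
M=\{\lambda_r+c-r+1: r\geq1\}
\]
for a partition $\lambda$ and an integer $c$, its \emph{charge}. Adding an element to $M$ raises the charge by one. Put
\[
|M\rangle=t^cs_\lambda\in Sym[t^{\pm1}],\qquad \nu_i(M)=\#\{j\in M:j>i\},
\]
where $s_\lambda$ is the Schur function. We abbreviate $M\cup\{i\}$ and $M\setminus\{i\}$ to $M\cup i$ and $M\setminus i$.

Bernstein's formula says that $B_as_\lambda$ is the Jacobi-Trudi determinant of the sequence $(a,\lambda_1,\lambda_2,\dots)$. Sorting the rows of this determinant puts it in the following form.

\begin{theorem}[{\cite{Zel1}, \cite[I.5, Example 29]{Mac}, \cite[\S14.10]{Kac}}]\label{thm:classical}
Define $\psi_i(t^cs_\lambda)=t^{c+1}B_{i-c-1}s_\lambda$. Then $\psi_i|M\rangle=0$ if $i\in M$, and $\psi_i|M\rangle=(-1)^{\nu_i(M)}|M\cup i\rangle$ if $i\notin M$.
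\end{theorem}

\section{Homological Conventions}\label{sec:hom}

Throughout, $\kk$ is a field of characteristic zero, and categories and functors are additive and $\kk$-linear. We write $\cK$ for the homotopy category, $\cK^b$ for its bounded version, and $\simeq$ for homotopy equivalence. Differentials lower degree, and $X[1]_n=X_{n-1}$. The cone of $\phi\colon X\to Y$ is $X[1]\oplus Y$ with differential $(x,y)\mapsto(-dx,\phi x+dy)$.

Tensor products of objects are written by juxtaposition. The product $XY$ of two complexes has differential $d\otimes1+(-1)^n1\otimes d$ on $X_nY_l$. Every product we form has finitely many nonzero summands in each degree, so no completion is needed.

\begin{lemma}\label{lem:cone}
If $\phi\colon X\to Y$ and $\phi'\colon Y\to Z$ are chain maps and $\phi'\phi$ is an isomorphism, then $\Cone(\phi')\simeq\Cone(\phi)[1]$.
\end{lemma}

\begin{proof}
The octahedral axiom gives a distinguished triangle $\Cone(\phi)\to\Cone(\phi'\phi)\to\Cone(\phi')\to\Cone(\phi)[1]$, and its second term is contractible.
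\end{proof}

\section{Graphical Calculus in Khovanov's Heisenberg Category}\label{sec:calculus}

\subsection{The category and its Fock space}
Consider the monoidal category generated by an upward strand $\sP$ and a downward strand $\sQ$. Its morphisms are linear combinations of oriented planar diagrams, read upwards and taken up to isotopy, subject to two conditions.
\begin{itemize}
\item Upward crossings satisfy the Coxeter relations of the symmetric groups.
\item The crossing $\tau\colon\sP\sQ\to\sQ\sP$ and the cup $\eta\colon\one\to\sQ\sP$ give an isomorphism
\begin{equation}\label{eq:heis}
(\tau,\eta)\colon\sP\sQ\oplus\one\xrightarrow{\ \cong\ }\sQ\sP,
\end{equation}
whose inverse consists of the crossing $\sQ\sP\to\sP\sQ$ and the cap $\sQ\sP\to\one$.
\end{itemize}
Khovanov's category $\cH$ is its additive Karoubi envelope \cite[\S2]{Kh}. We write $\varepsilon\colon\sP\sQ\to\one$ for the other cap.

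Rotation by $180^\circ$ is a contravariant equivalence $X\mapsto X^\vee$ which reverses tensor products. On any $\cH$-module category, $X^\vee$ is both left and right adjoint to $X$. For $\lambda\vdash m$, let $\sP^\lambda$ be the summand of the tensor power $\sP^m$ cut out by a Young idempotent, and let $\sQ^\lambda=(\sP^\lambda)^\vee$. Thus $\sP^{(m)}$ is the image of the symmetrizer, $\sQ^{(1^n)}$ is the image of the antisymmetrizer, and $\sQ^m$ is a direct sum of copies of the $\sQ^\lambda$ with $\lambda\vdash m$. Objects with a negative exponent are zero.

Let $\cF=\bigoplus_{m\geq0}\kk[S_m]\text{-mod}$. This is a semisimple category whose simple objects are the Specht modules $S_\lambda$, and we write $\kk$ for $S_\emptyset$.

\begin{theorem}[{\cite[\S3 and Proposition 3]{Kh}}]\label{thm:Kh}\leavevmode
\begin{enumerate}
\item[(a)] The category $\cH$ acts on $\cF$, with $\sP$ and $\sQ$ acting by induction and restriction, and $\sP^\lambda$ by induction product with $S_\lambda$. Hence $\sP^\lambda$ and $\sQ^\lambda$ act on $K_0(\cF)=Sym$ by $s_\lambda$ and $s_\lambda^\perp$.
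\item[(b)] The algebra $\End_\cH(\one)$ is generated by clockwise circles carrying some number of right curls. In particular, it is generated by morphisms that factor through $\sP\sQ$.
\end{enumerate}
\end{theorem}

\subsection{The normal ordering isomorphism}
Let $\iota\colon\sP^m\sQ^n\to\sQ^n\sP^m$ be the diagram in which each upward strand crosses each downward strand once. By the braid relation, $\iota$ commutes with permutations of either block. Let
\[
\iota_s\colon\sP^m\sQ^n\to\sQ^{n+s}\sP^{m+s}
\]
be $\iota$ followed by the insertion of $s$ nested cups between the two blocks.

Strands are counted from the left. Let $\alpha_p\in\End(\sP^{m+1})$ move the first strand to the right across $p$ strands. Let $\beta_q\in\End(\sQ^{n+1})$ move the last strand to the left across $q$ strands. Put
\[
\alpha=\sum_{p=0}^m\alpha_p,\qquad
\beta=\sum_{q=0}^n(-1)^q\beta_q,\qquad
\kappa=(-1)^n(\beta\otimes\alpha)\,\iota_1\colon\sP^m\sQ^n\to\sQ^{n+1}\sP^{m+1}.
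\]
The $\alpha_p$ and $\beta_q$ are coset representatives. So on $\sP\sP^{(m)}$ the map $\alpha$ is $m+1$ times the symmetrizer, and on $\sQ^{(1^n)}\sQ$ the map $\beta$ is $n+1$ times the antisymmetrizer. In particular, $\kappa$ sends $\sP^{(m)}\sQ^{(1^n)}$ into $\sQ^{(1^{n+1})}\sP^{(m+1)}$.

\begin{lemma}[{cf.\ \cite[Proposition 1]{Kh}}]\label{lem:order}
For $m,n\geq0$, the map
\[
(\kappa,\iota)\colon\sP^{(m-1)}\sQ^{(1^{n-1})}\oplus\sP^{(m)}\sQ^{(1^n)}\to\sQ^{(1^n)}\sP^{(m)}
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $G=S_n\times S_m$. We claim that $\sQ^n\sP^m$ is a direct sum indexed by the partial matchings $\mu$ between its downward and upward strands. If $\mu$ has $s$ pairs, its summand is $\sP^{m-s}\sQ^{n-s}$, included by $g_\mu\iota_s$ for some $g_\mu\in G$ that carries the $s$ nested pairs to $\mu$.

This is trivial for $n=0$. Iterating \eqref{eq:heis} gives $\sQ\sP^r\cong\sP^r\sQ\oplus\bigoplus_{p=0}^{r-1}\sP^{r-1}$, with inclusions $\iota$ and $(1\otimes\alpha_p)(\eta\otimes1)$. To pass from $n$ to $n+1$, add a $\sQ$ on the left and apply this decomposition to each $\sQ\sP^{m-s}\sQ^{n-s}$. The first inclusion gives $(1\otimes g_\mu)\iota_s$, with the new strand unmatched. For the others, slide $\alpha_p$ up through $\iota$, and move the new cup by an isotopy until it encloses the $s$ old ones. The result has the form $g\iota_{s+1}$, and it matches the new strand with the $(p+1)$st unmatched upward strand. This proves the claim.

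The stabilizer of the $s$ nested pairs is $G_s=S_{n-s}\times S_s\times S_{m-s}$. Since crossings slide around nested cups, $\iota_s$ is $G_s$-equivariant, with $S_s$ acting trivially on its source. The claim therefore gives a $G$-equivariant isomorphism
\[
\sQ^n\sP^m\cong\bigoplus_s\Ind_{G_s}^G\sP^{m-s}\sQ^{n-s}.
\]
Let $e\in\kk[G]$ be the idempotent of the character $\chi=\sgn\boxtimes\mathrm{triv}$. By Frobenius reciprocity, $e\iota_s$ identifies the $\chi|_{G_s}$-isotypic part of $\sP^{m-s}\sQ^{n-s}$ with the $\chi$-isotypic part of the $s$th summand. This part is zero for $s\geq2$, because $\chi$ is then nontrivial on $S_s$. For $s=0$ and $s=1$, the map $e\iota_s$ on it is $\iota$ and $\pm\kappa/mn$ respectively.
\end{proof}

\subsection{Sliding caps}\label{subsec:caps}
Now place a block $\sP^k$ on the left and a block $\sQ^l$ on the right, and let $\iota$ and $\kappa$ act on the two middle blocks. On both $\sP^k\sP^m\sQ^n\sQ^l$ and $\sP^k\sQ^n\sP^m\sQ^l$ we define two maps:
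\begin{itemize}
\item $d_1$ is the cap joining the last strand of $\sP^k$ to the first strand of $\sQ^n$;
\item $d_2$ is the cap joining the last strand of $\sP^m$ to the first strand of $\sQ^l$.
\end{itemize}
Each cap crosses once the strands lying between its ends. By reassigning one strand to the neighboring block, we also regard $\alpha_p$ and $\alpha$ as maps $\sP^k\sP^m\to\sP^{k-1}\sP^{m+1}$, and $\beta_q$ and $\beta$ as maps $\sQ^n\sQ^l\to\sQ^{n+1}\sQ^{l-1}$. A map that would take a strand from an empty block is zero. The maps $d_1,d_2,\alpha,\beta,\iota,\kappa$ all restrict to the summands in which each upward block is symmetrized and each downward block is antisymmetrized.

\begin{lemma}\label{lem:slide}
On $\sP^k\sP^m\sQ^n\sQ^l$ we have
\[
d_1\iota=\iota d_1,\qquad d_2\iota=\iota d_2,\qquad
d_1\kappa=\iota\alpha-\kappa d_1,\qquad d_2\kappa=(-1)^n\iota\beta+\kappa d_2 .
\]
\end{lemma}

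\begin{proof}
The first two identities are isotopies. Put $\kappa_{q,p}=(\beta_q\otimes\alpha_p)\iota_1$. Then
\[
d_1\kappa_{q,p}=\begin{cases}\kappa_{q,p}d_1&q<n,\\ \iota\alpha_p&q=n,\end{cases}
\qquad\qquad
d_2\kappa_{q,p}=\begin{cases}\kappa_{q,p}d_2&p<m,\\ \iota\beta_q&p=m.\end{cases}
\]
Indeed, if $q<n$ the cap $d_1$ is attached to a strand that meets neither the cup nor $\beta_q$, so it slides down to $\iota$, where the first identity applies. If $q=n$ it is attached to the left leg of the cup, and we straighten the resulting zigzag. For $p=0$, with thick lines standing for $\sP^m$ and $\sQ^n$, this is the isotopy
\[
\begin{tikzpicture}[scale=.6,baseline=.8cm]
\draw[->] (0,0)--(0,2.1) arc(180:0:.5) to[out=-90,in=90] (1.6,1.4) arc(180:360:.4)--(2.4,3);
\draw[->,line width=1.6pt] (1,0) to[out=90,in=-90] (3,1)--(3,3);
\draw[->,line width=1.6pt] (1.6,3)--(1.6,2.1) to[out=-90,in=90] (1,1.4)--(1,1) to[out=-90,in=90] (3,0);
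\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[scale=.6,baseline=.8cm]
\draw[->] (0,0)--(2,3);
\draw[->,line width=1.6pt] (1,0)--(3,3);
\draw[->,line width=1.6pt] (1,3)--(3,0);
\end{tikzpicture}\ .
\]
For general $p$ we get $\alpha_p\iota=\iota\alpha_p$. The formula for $d_2$ is the mirror image. Now sum over $p$ and $q$ with the signs $(-1)^{n+q}$. The minus sign in front of $\kappa d_1$ appears because $d_1$ lowers $n$ by one.
\end{proof}

\section{The Categorical Boson-Fermion Correspondence}\label{sec:BF}

\subsection{Categorical Bernstein operators}
We use the complexes of \cite{CS} with the indexing of \cite{Gon}.

\begin{definition}
For $a\in\Z$, the complex $\sB_a$ has $\sP^{(a+n)}\sQ^{(1^n)}$ in degree $n$. Its differential is the cap $\varepsilon$ on the two middle strands. The complex $\sB_a^*=\sB_a^\vee$ has $\sP^{(1^n)}\sQ^{(a+n)}$ in degree $-n$. Its differential is a middle cup followed by the antisymmetrizer and the symmetrizer.
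\end{definition}

The next two theorems are proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:like}
In $\cK(\cH)$ we have $\sB_{a-1}\sB_a\simeq0\simeq\sB^*_{a+1}\sB^*_a$ for all $a$. For $a>b$ we have
\[
\sB_{a-1}\sB_b\simeq\sB_{b-1}\sB_a[-1]\qquad\text{and}\qquad
\sB^*_{a+1}\sB^*_b\simeq\sB^*_{b+1}\sB^*_a[-1].
\]
\end{theorem}

Let $\cV$ be a left $\cH$-module category. If $\sQ^nv=0$, then $\sQ^{n+1}\sP v=0$ by \eqref{eq:heis}, so the action of $\cH$ preserves integrable objects. Hence $\sB_a$ and $\sB_a^*$ act on bounded complexes of integrable objects.

\begin{theorem}\label{thm:mixed}
For every integrable $v\in\cV$, in $\cK^b(\cV)$ we have
\[
\sB_{a+1}\sB^*_{b+1}v\simeq\begin{cases}\sB_b^*\sB_av[1]&a>b,\\ \sB_b^*\sB_av[-1]&a<b,\end{cases}
\qquad\text{and}\qquad
\sB_{a+1}\sB^*_{a+1}v\oplus\sB_a^*\sB_av\simeq v .
\]
\end{theorem}

\subsection{The Fermionic functors}\label{subsec:Psi}
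Following \cite{Gon}, let $\Mat_{\Z\times\Z}(\mathcal C)$ be the category of $\Z\times\Z$ matrices of objects of $\mathcal C$ with finitely many nonzero diagonals. Morphisms, shifts and distinguished triangles are taken entrywise, and products are matrix products.

\begin{definition}\label{def:Psi}
The only nonzero entries of the matrices $\Psi_i$ and $\Psi_i^*$ are
\[
(\Psi_i)_{c+1,c}=\sB_{i-c-1},\qquad(\Psi_i^*)_{c,c+1}=\sB^*_{i-c-1}\qquad(c\in\Z).
\]
\end{definition}

These are the matrices written $\mathbf B_i\mathcal Q$ and $\mathcal Q^{-1}\mathbf B_i^*$ in \cite{Gon}. The category $\cH_n$ has two descriptions in \cite[\S5]{Gon}. Under each of them, passing from $\cH$ to $\cH_n$ means applying objects of $\cH$ to one integrable object $v$.
\begin{itemize}
\item The first is $\bigoplus_m(\kk[S_m],\kk[S_n])\text{-bimod}$. Here $v=\kk[S_n]$, and $\sQ^{n+1}v=0$.
\item The second is $\cH/\cI_n$, where $\cI_n$ consists of the morphisms that factor through some $X\sQ^n$. Here $v=\one$, and $\sQ^nv=0$.
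\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each product has only one nonzero diagonal. With $a=i-c-1$ and $b=j-c-1$, its entries are
\begin{equation}\label{eq:entries}
\begin{aligned}
(\Psi_i\Psi_j)_{c+2,c}&=\sB_{a-1}\sB_b, &\qquad (\Psi^*_i\Psi^*_j)_{c-1,c+1}&=\sB^*_{a+1}\sB^*_b,\\
(\Psi_i\Psi_j^*)_{c,c}&=\sB_{a+1}\sB^*_{b+1}, & (\Psi_j^*\Psi_i)_{c,c}&=\sB_b^*\sB_a .
\end{aligned}
\end{equation}
Since $a-b=i-j$, relations (1) and (2) are Theorem \ref{thm:like}, while (3) and (4) are Theorem \ref{thm:mixed}. The triangles in (4) are the split ones. The assertion about $\cH_n$ follows from the two examples above.
\end{proof}

\begin{remark}
For $\cV=\cH/\cI_n$, the maps and homotopies in Theorem \ref{thm:mixed} are represented by morphisms of $\cH$. So in any module category the equivalences can be chosen to be natural on the objects killed by $\sQ^n$.
\end{remark}

The Fermionic functors act on $\bigoplus_{c\in\Z}\cK^b(\cF)$. For a Maya set $M$ with partition $\lambda$ and charge $c$, let $L_M$ be the module $S_\lambda$ placed in the $c$th summand. On the way from Theorem \ref{thm:like} to Theorem \ref{thm:mixed}, we prove the following lift of Theorem \ref{thm:classical}.

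\begin{theorem}\label{thm:Specht}
For every Maya set $M$ and every $i\in\Z$,
\[
\Psi_iL_M\simeq\begin{cases}L_{M\cup i}[\nu_i(M)]&i\notin M,\\0&i\in M,\end{cases}
\qquad\qquad
\Psi^*_iL_M\simeq\begin{cases}L_{M\setminus i}[-\nu_i(M)]&i\in M,\\0&i\notin M.\end{cases}
\]
\end{theorem}

When $\nu_i(M)=0$, this says that $\sB_aS_\lambda\simeq S_{(a,\lambda)}$ and $\sB^*_aS_{(a,\lambda)}\simeq S_\lambda$ for $a\geq\lambda_1$. So it also recovers \cite[Theorem 1.1]{Gon}.

\section{Relations among the Categorical Bernstein Operators}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:like}}
Let $U$ be the standard representation of $\mathfrak{gl}_2$, with basis $u_1,u_2$. The lowering operator $f$ acts on $U$ and $U^*$ by
\[
fu_1=u_2,\qquad fu_2=0,\qquad fu_1^*=0,\qquad fu_2^*=-u_1^*.
\]
For $r,s\geq0$, consider the object
\[
\sP^r\sQ^s\otimes_\kk U^{\otimes r}\otimes(U^*)^{\otimes s}
\]
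of $\cH$, a direct sum of $2^{r+s}$ copies of $\sP^r\sQ^s$. The group $S_r\times S_s$ acts on it by permuting strands and tensor factors simultaneously. Let $\sN^{r,s}$ be the summand on which it acts by $\mathrm{triv}\boxtimes\sgn$, placed in degree $s$.

Apply $\varepsilon$ to the two middle strands, and the evaluation $U\otimes U^*\to\kk$ to the two middle tensor factors. This restricts to a map $d\colon\sN^{r,s}\to\sN^{r-1,s-1}$. The composite $d^2$ is unchanged if we first apply the element of $S_r\times S_s$ that transposes the two innermost positions on both sides. That element acts on $\sN^{r,s}$ by $-1$, so $d^2=0$.

The action of $\mathfrak{gl}_2$ commutes with the permutations and with the evaluation, hence with $d$. Let $\sN_{a,b}$ be the complex formed by the summands of weight $(a,b)$ in the objects $\sN^{a+b+s,s}$. We obtain chain maps $f\colon\sN_{a,b}\to\sN_{a-1,b+1}$. For $a\geq b$, the representation theory of $\mathfrak{sl}_2$ shows that $f^{a-b}$ maps the $(a,b)$ weight space of $U^{\otimes r}\otimes(U^*)^{\otimes s}$ bijectively onto the $(b,a)$ weight space. This bijection is $S_r\times S_s$-equivariant. Therefore
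\begin{equation}\label{eq:Lefschetz}
f^{a-b}\colon\sN_{a,b}\xrightarrow{\ \cong\ }\sN_{b,a}\qquad(a\geq b).
\end{equation}

\begin{lemma}\label{lem:coordinates}
There is an identification
\[
\sN_{a,b}=\bigoplus_{k-n=a,\ m-l=b}\sP^{(k)}\sP^{(m)}\sQ^{(1^n)}\sQ^{(1^l)}[n+l]
\]
under which $d=d_1+(-1)^nd_2$ and $f=\alpha-\beta$, in the notation of Section \ref{subsec:caps}.
\end{lemma}

\begin{proof}
A morphism $x$ into $\sN^{r,s}$ is a family of morphisms $x_{I,J}$ into $\sP^r\sQ^s$, indexed by words $I\in\{1,2\}^r$ and $J\in\{1,2\}^s$, such that
\[
x_{\sigma I,\pi J}=\sgn(\pi)(\sigma\otimes\pi)\,x_{I,J}\qquad\text{for }(\sigma,\pi)\in S_r\times S_s .
\]
Such a family is determined by its components at the sorted words $I=1^k2^m$, $J=1^n2^l$. These components are arbitrary morphisms into $\sP^{(k)}\sP^{(m)}\sQ^{(1^n)}\sQ^{(1^l)}$, and they have weight $(k-n,m-l)$. This is the identification.

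For these sorted words,
\[
(dx)_{I,J}=\varepsilon\,x_{I1,1J}+\varepsilon\,x_{I2,2J}
=\varepsilon\alpha_m\,x_{1^{k+1}2^m,\,1^{n+1}2^l}+(-1)^n\varepsilon\beta_n\,x_{1^k2^{m+1},\,1^n2^{l+1}} .
\]
Here $\varepsilon\alpha_m=d_1$ and $\varepsilon\beta_n=d_2$, which gives the formula for $d$. In the same way,
\begin{align*}
(fx)_{I,J}&=\sum_{p=0}^{m-1}x_{1^k2^p12^{m-1-p},\,J}-\sum_{q=0}^{n-1}x_{I,\,1^{n-1-q}21^q2^l}\\
&=\sum_{p=0}^{m-1}\alpha_p\,x_{1^{k+1}2^{m-1},\,J}-\sum_{q=0}^{n-1}(-1)^q\beta_q\,x_{I,\,1^{n-1}2^{l+1}},
\end{align*}
which gives the formula for $f$.
\end{proof}

\begin{proposition}\label{prop:cone}
For all $a,b\in\Z$, the map
\[
(\kappa,\iota)\colon\Cone\bigl(f\colon\sN_{a,b-1}\to\sN_{a-1,b}\bigr)\longrightarrow\sB_{a-1}\sB_b
\]
is an isomorphism of complexes.
\end{proposition}

\begin{proof}
The complex $\sB_{a-1}\sB_b$ is the sum of the objects $\sP^{(k)}\sQ^{(1^n)}\sP^{(m)}\sQ^{(1^l)}[n+l]$ with $k-n=a-1$ and $m-l=b$. Its differential is $D=d_1+(-1)^nd_2$. By Lemmas \ref{lem:order} and \ref{lem:coordinates}, the map $(\kappa,\iota)$ is an isomorphism in each degree. Lemma \ref{lem:slide} gives $D\iota=\iota d$. Since $\kappa$ raises $n$ by one, it also gives
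\[
D\kappa=d_1\kappa-(-1)^nd_2\kappa
=\iota(\alpha-\beta)-\kappa\bigl(d_1+(-1)^nd_2\bigr)=\iota f-\kappa d .
\]
These two equations say that $(\kappa,\iota)$ is a chain map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:like}]
By \eqref{eq:Lefschetz}, the map $f\colon\sN_{a,a-1}\to\sN_{a-1,a}$ is an isomorphism. So its cone $\sB_{a-1}\sB_a$ is contractible. For $a>b$, consider
\[
\sN_{a,b-1}\xrightarrow{\ f\ }\sN_{a-1,b}\xrightarrow{\ f^{a-b-1}\ }\sN_{b,a-1}\xrightarrow{\ f\ }\sN_{b-1,a}.
\]
The middle map and the full composite are isomorphisms by \eqref{eq:Lefschetz}. The first map has cone $\sB_{a-1}\sB_b$, and the last has cone $\sB_{b-1}\sB_a$. Lemma \ref{lem:cone} now gives $\sB_{b-1}\sB_a\simeq\sB_{a-1}\sB_b[1]$.

Rotation reverses shifts and products of complexes; the isomorphism $(XY)^\vee\cong Y^\vee X^\vee$ is $(-1)^{nl}$ on $(X_nY_l)^\vee$. Rotating $\sB_a\sB_{a+1}\simeq0$ and $\sB_b\sB_{a+1}\simeq\sB_a\sB_{b+1}[1]$ gives the two relations for $\sB^*$.
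\end{proof}

\subsection{Proof of Theorem \ref{thm:Specht}}
Relation (1) of Theorem \ref{thm:main} is now available, by \eqref{eq:entries}. Since $\cF$ is semisimple, every object of $\bigoplus_c\cK^b(\cF)$ is a finite direct sum of shifts of the $L_M$. By Theorem \ref{thm:Kh}(a), the Euler characteristic of $\Psi_iL_M$ is $\psi_i|M\rangle$, which is given by Theorem \ref{thm:classical}.

\smallskip
\emph{Step 1: $\Psi_jL_M\simeq0$ if and only if $j\in M$.} If $j\notin M$, the Euler characteristic of $\Psi_jL_M$ is nonzero. If $j\in M$, then $\Psi_jL_{M\setminus j}$ has Euler characteristic $\pm|M\rangle$, so it has a shift of $L_M$ as a summand. Since $\Psi_j^2\simeq0$, this summand is killed by $\Psi_j$.

\smallskip
\emph{Step 2: for $i\notin M$, the object $\Psi_iL_M$ is a sum of shifts of $L_{M\cup i}$.} By relation (1) and Step 1, $\Psi_j\Psi_iL_M\simeq0$ for every $j\in M\cup i$. If a shift of $L_{M'}$ is a summand of $\Psi_iL_M$, then Step 1 gives $M'\supseteq M\cup i$. These two sets have the same charge, so they are equal.

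\smallskip
\emph{Step 3: the shift.} Let $i\notin M$, and induct on $\nu_i(M)$. Suppose first that $\nu_i(M)=0$, and let $M$ have partition $\lambda$ and charge $c$. Then $a=i-c-1\geq\lambda_1$, and $M\cup i$ has partition $(a,\lambda)$. The degree $n$ term of $\sB_aS_\lambda$ has the form $\sP^{(a+n)}X$. By Pieri's rule, all its constituents have first row of length at least $a+n$. So $S_{(a,\lambda)}$ occurs only in degree zero. Step 2 and the Euler characteristic then give $\Psi_iL_M\simeq L_{M\cup i}$.

If $\nu_i(M)>0$, let $j=\max M$, so that $j>i$. The case just proved, relation (1) and the inductive hypothesis give
\[
\Psi_iL_M\simeq\Psi_i\Psi_jL_{M\setminus j}\simeq\Psi_j\Psi_iL_{M\setminus j}[1]
\simeq\Psi_jL_{(M\setminus j)\cup i}[\nu_i(M)]\simeq L_{M\cup i}[\nu_i(M)].
\]

\emph{Step 4: the adjoint.} Since $\sB_a^*=\sB_a^\vee$, adjunction identifies the complexes $\Hom(\sB_aS_\lambda,S_\mu)$ and $\Hom(S_\lambda,\sB_a^*S_\mu)$. Hence the multiplicity of $L_{M'}[-n]$ in $\Psi_i^*L_M$ equals the multiplicity of $L_M[n]$ in $\Psi_iL_{M'}$. The formula for $\Psi_i^*$ follows from the one for $\Psi_i$. \qed

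\subsection{Proof of Theorem \ref{thm:mixed}}\label{subsec:mixed}
Call $w\in\cV$ a \emph{vacuum object} if $\sQ w=0$. The next two lemmas reduce the theorem to the case of Specht modules.

\begin{lemma}\label{lem:vacuum}
For every vacuum object $w\in\cV$, there is a functor of $\cH$-module categories $\cF\to\cV$ that sends $\kk$ to $w$, and hence $S_\lambda$ to $\sP^\lambda w$.
\end{lemma}

\begin{proof}
The module functor $X\mapsto Xw$ factors through $\cH/\cI_1$. So it suffices to show that the module functor $\cH/\cI_1\to\cF$, $X\mapsto X\kk$, is an equivalence. It is essentially surjective because $\sP^\lambda\kk\cong S_\lambda$.

To see that it is bijective on $\Hom(X,Y)$, we may assume $Y=\one$, by adjunction. By \eqref{eq:heis}, $X$ is a summand of a direct sum of objects $\sP^r\sQ^s$, so we may also assume $X=\sP^r\sQ^s$. In both categories, adjunction turns the Hom space into one from $\sQ^s$ to $\sQ^r$, each applied to a vacuum object. This vanishes unless $r=s=0$. In that case, Theorem \ref{thm:Kh}(b) shows that $\End_{\cH/\cI_1}(\one)$ is spanned by the identity. So it maps isomorphically to $\End_\cF(\kk)=\kk$.
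\end{proof}

\begin{lemma}\label{lem:SvN}
If $\cV$ is idempotent complete, then every integrable $v\in\cV$ is a finite direct sum of objects $\sP^\lambda w$ with $w$ a vacuum object.
\end{lemma}

\begin{proof}
The $\kk[S_0]$-module $\sQ^\lambda\sP^\lambda\kk$ is the vector space $\End(S_\lambda)=\kk$, so the unit of adjunction $\kk\to\sQ^\lambda\sP^\lambda\kk$ is an isomorphism. By Lemma \ref{lem:vacuum}, the unit $w\to\sQ^\lambda\sP^\lambda w$ is an isomorphism for every vacuum object $w$.

We induct on the number of partitions $\lambda$ with $\sQ^\lambda v\neq0$, which is finite. If there are none, then $v=\sQ^\emptyset v=0$. Otherwise choose such a $\lambda$ of maximal size, and put $w=\sQ^\lambda v$. This is a vacuum object, since $\sQ w$ is a summand of $\sQ^{|\lambda|+1}v=0$. Let $\gamma\colon\sP^\lambda w\to v$ be the counit. Then $\sQ^\lambda\gamma$ is left inverse to the unit at $w$, so it is an isomorphism.

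Since $\sQ^\lambda$ is also left adjoint to $\sP^\lambda$, the map
\[
\Hom(v,\sP^\lambda w)\xrightarrow{\ -\circ\gamma\ }\Hom(\sP^\lambda w,\sP^\lambda w)
\]
is identified with precomposition by $\sQ^\lambda\gamma$. It is therefore bijective, so $\gamma$ has a left inverse. Thus $v\cong\sP^\lambda w\oplus v'$, and $\sQ^\lambda v'=0$ because $\sQ^\lambda\gamma$ is an isomorphism. The inductive hypothesis applies to $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
The category $\cV$ is a full subcategory of its Karoubi envelope, which is again an $\cH$-module category. So we may assume that $\cV$ is idempotent complete. The asserted equivalences are preserved by direct sums and by module functors. By Lemmas \ref{lem:vacuum} and \ref{lem:SvN}, it is therefore enough to treat $v=S_\lambda\in\cF$. By \eqref{eq:entries}, this means checking relations (3) and (4) on each $L_M$, which we do using Theorem \ref{thm:Specht}.

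Let $i\neq j$. Both $\Psi_i\Psi_j^*L_M$ and $\Psi_j^*\Psi_iL_M$ vanish unless $j\in M$ and $i\notin M$. In that case both are shifts of $L_{(M\setminus j)\cup i}$, by
\[
\nu_i(M\setminus j)-\nu_j(M)\qquad\text{and}\qquad\nu_i(M)-\nu_j(M\cup i)
\]
respectively. The first number minus the second is $1$ if $i>j$, and $-1$ if $i<j$. This is (3).

Finally, the pair $(\Psi_i\Psi_i^*L_M,\ \Psi_i^*\Psi_iL_M)$ is $(L_M,0)$ if $i\in M$, and $(0,L_M)$ if $i\notin M$. In both cases its direct sum is $L_M$. This is (4).
\end{proof}

\end{document}
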